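\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage,cite,hyperref}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Massive Gravitons in nAdS$_2$/nCFT$_1$}

\vskip 0.3in
{\bf ABSTRACT}
\end{center}

In topologically massive gravity, the near-extremal BTZ black hole is described by a Schwarzian action whose coupling is a single chiral central charge. This was established in a truncation that discards the massive graviton. We remove the truncation, at the nonlinear level, for stationary axisymmetric black holes. For every value of the Chern-Simons coupling $\mu$ we prove that BTZ is the only such black hole, extremal or not, with Brown-Henneaux or considerably weaker fall-offs. For $0<\mu\ell<2$, $\mu\ell\neq1$, we then prove that hairy black holes exist once the massive graviton is sourced. Their entropy has an exact Cardy form, with $c_L$ and $c_R$ shifted by the same amount. At low temperature the two chiralities behave differently. The Schwarzian coupling set by the smaller central charge is not renormalised by a finite source, while the Schwarzian term set by the larger one is overtaken by an arbitrarily small source.

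\tableofcontents

\section{Introduction}

The low temperature response of many black holes is governed by the nAdS$_2$/nCFT$_1$ correspondence \cite{AP,MSY}. A dilaton breaks the conformal symmetry of the AdS$_2$ throat, and the resulting Schwarzian action gives an entropy that grows linearly with temperature. The slope of this growth measures the Schwarzian coupling.

Castro and M\"uhlmann \cite{CM} used topologically massive gravity (TMG) \cite{DJT} to identify the origin of this coupling for the BTZ black hole. The dual CFT$_2$ has $c_L\neq c_R$, and they found that the coupling is proportional to only one of the two central charges. Their analysis keeps the locally AdS$_3$ solutions of the theory, and so omits its one local degree of freedom, the massive graviton. Later work derived a Schwarzian sector directly in CFT$_2$ \cite{GMT}, treated warped black holes together with the linearised massive mode in their throat \cite{ACDM}, and computed one-loop corrections for BTZ and warped black holes in TMG \cite{DDMT}. The backgrounds in these gravitational analyses are locally homogeneous. This leaves open whether the full theory has other black holes with the same boundary conditions, and what a backreacting massive graviton does to the chiral result.

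The first question has partial answers. A solution with a non-null hypersurface-orthogonal Killing vector is Einstein \cite{AN}. At the chiral point $\mu\ell=1$, Maloney, Song and Strominger \cite{MSS} showed that stationary axisymmetric solutions with a single Brown-Henneaux boundary are locally AdS$_3$, assuming analyticity. There are related results for Schr\"odinger asymptotics \cite{ACBDG}. For general $\mu$, Ertl, Grumiller and Johansson \cite{EGJ} used the reduction of Cl\'ement \cite{Clement} to exhibit a generic sector of solutions with non-constant curvature invariants. It includes a one-parameter family of local solutions around a horizon, which they studied numerically. To our knowledge there is no uniqueness theorem for BTZ at general $\mu$, and the thermodynamics of the generic sector has not been determined.

We address both questions for stationary axisymmetric black holes. We take $\mu>0$, so that $c_L>c_R$, and allow both senses of rotation. The answer depends on whether the massive graviton is sourced.
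\begin{description}
\item[No source:] We find a monotonic quantity that forces any massive hair outside a regular horizon to decay slowly. It follows that BTZ is unique for every $\mu$, with or without extremality, under fall-offs that include the Brown-Henneaux and logarithmic ones. No analyticity is needed. The near-extremal thermodynamics of \cite{CM} is therefore that of the untruncated theory.
\item[Finite source:] For $0<\mu\ell<2$, $\mu\ell\neq 1$, we construct black holes that saturate the decay bound, and derive their entropy and angular momentum, eq.~\eqref{eq:main}. When the throat belongs to the right movers, the slope of the entropy is set by $c_R$ however large the source is. When it belongs to the left movers, an arbitrarily small source overtakes the linear term. In both cases we obtain the leading correction in closed form.
\end{description}
Our analysis is classical. We read the Schwarzian coupling from the entropy, and do not construct a time dependent effective action for the new solutions.

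Sec.\,\ref{sec:tmg} collects what we need about TMG and BTZ. In Sec.\,\ref{sec:2d} we write the stationary sector of the 2D theory as a first order system. Sec.\,\ref{sec:nohair} proves uniqueness, and Sec.\,\ref{sec:hair} constructs the hairy solutions. Their thermodynamics is the subject of Sec.\,\ref{sec:schw}. App.\,\ref{app:hor} contains the analysis near the horizon, and App.\,\ref{app:inf} the estimates near the boundary.

\section{Topologically massive gravity}\label{sec:tmg}

We follow the conventions of \cite{CM} and set the AdS$_3$ radius to $\ell=1$. The trace of the equations of motion fixes the Ricci scalar to $R=-6$. The rest is a first order equation for the traceless Ricci tensor,
\be\label{eq:eom}
\varepsilon_M{}^{QP}\nabla_Q\,\cE_{PN}=-\mu\,\cE_{MN}~,\qquad \cE_{MN}\equiv R_{MN}+2g_{MN}~.
\ee
The truncation to locally AdS$_3$ spacetimes is $\cE_{MN}=0$. The central charges are \cite{KL}
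\be
c_L=\frac{3}{2G_3}\left(1+\frac1\mu\right)~,\qquad c_R=\frac{3}{2G_3}\left(1-\frac1\mu\right)~.
\ee

\subsection{BTZ black hole near extremality}

With $x^\pm=t\pm\varphi$ and $\varphi\sim\varphi+2\pi$, the BTZ metric is
\be\label{eq:btz}
ds_3^2=\dd r^2-\left(e^r\dd x^+-\frac{\kappa_R^2}{4}e^{-r}\dd x^-\right)\left(e^r\dd x^--\frac{\kappa_L^2}{4}e^{-r}\dd x^+\right)~,
\ee
where $\kappa_L=\rho_+-\rho_-$ and $\kappa_R=\rho_++\rho_-$ in terms of the horizon radii, and we allow $\rho_-$ to have either sign. The temperature, entropy and angular momentum are
\be\label{eq:btzthermo}
T=\frac{\kappa_L\kappa_R}{\pi(\kappa_L+\kappa_R)}~,\qquad S=\frac{\pi}{6}\left(c_L\kappa_L+c_R\kappa_R\right)~,\qquad J=\frac{1}{24}\left(c_R\kappa_R^2-c_L\kappa_L^2\right)~.
\ee
There are two extremal limits. We call $\kappa_L\to0$ the left throat and $\kappa_R\to0$ the right throat, and denote by $\kappa_0$ the limit of the parameter that stays finite. At fixed $J$,
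\begin{align}\label{eq:btzlow}
\text{left:}\qquad S_{\rm BTZ}&=\frac{\pi}{6}c_R\kappa_0+\frac{\pi^2}{6}c_L\,T+O(T^2)~,\nonumber\\
\text{right:}\qquad S_{\rm BTZ}&=\frac{\pi}{6}c_L\kappa_0+\frac{\pi^2}{6}c_R\,T+O(T^2)~.
\end{align}
The linear term in the first line is the one reproduced in \cite{CM} by a Schwarzian action with coefficient $c_L/24$. The second line is its mirror image.

\section{2D Theory}\label{sec:2d}

The 2D fields are defined by $ds_3^2=g_{\mu\nu}\dd x^\mu\dd x^\nu+e^{-2\phi}(\dd\varphi+A)^2$. We need two results on the reduced theory \cite{SS,CM}. Its Maxwell equation states that the angular momentum
\be\label{eq:J2d}
J=-\frac{1}{8G_3}\left[e^{-3\phi}f+\frac{e^{-2\phi}}{2\mu}\left(R_2+3e^{-2\phi}f^2-2D^2\phi\right)\right]
\ee
is constant, and its Wald entropy is the horizon value of
\be\label{eq:S2d}
S=\frac{\pi}{2G_3}\left(e^{-\phi}+\frac{e^{-2\phi}f}{2\mu}\right)~.
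\ee
Here $f=F_{tr}/\sqrt{-g}$, and $R_2$ is the 2D Ricci scalar. Neither formula assumes $\cE_{MN}=0$.

\subsection{Radial equations}

A time independent 2D solution is a stationary axisymmetric 3D solution. Outside the horizon the orbits of the two Killing vectors are timelike, and we can write
\be\label{eq:ansatz}
ds_3^2=\dd r^2+h_{ab}(r)\,\dd x^a\dd x^b=\dd r^2-\theta^+\theta^-~,\qquad V\equiv\sqrt{-\det h}~.
\ee
We choose the null one-forms $\theta^\pm$ to be parallel along $\partial_r$, which leaves the freedom of a constant boost. Denoting $\partial_r$ by a dot,
\be\label{eq:K}
\begin{pmatrix}\dot\theta^+\\ \dot\theta^-\end{pmatrix}=K\begin{pmatrix}\theta^+\\ \theta^-\end{pmatrix}~,\qquad K=\frac12\begin{pmatrix}a&v\\u&a\end{pmatrix}~,\qquad a=\frac{\dot V}{V}~,
\ee
where $K$ is the extrinsic curvature of the orbits. These are flat, so $R^r{}_r=-{\rm tr}(\dot K+K^2)$, $R_{ra}=0$, and the tangential block of the Ricci tensor is $-\dot K-aK$. We define $w,p,q$ by
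\be\label{eq:auv}
\dot a=4-a^2-\frac w3~,\qquad \dot u=p-au~,\qquad \dot v=q-av~.
\ee
The condition $R=-6$ is then
\be\label{eq:con}
uv=a^2-4+\frac43w~.
\ee
The tangential block $\mathsf E$ of $\cE$, its radial component, and its square are
\be\label{eq:E}
\mathsf E=\frac16\begin{pmatrix}w&-3q\\-3p&w\end{pmatrix}~,\qquad \cE^r{}_r=-\frac w3~,\qquad \cE_{MN}\cE^{MN}=\frac{w^2+3pq}{6}~.
\ee

For a tangential vector $e$ we have $(\nabla_r\cE)(e)-(\nabla_e\cE)(\partial_r)=[\dot{\mathsf E}+(\mathsf E+w/3)K]e$. The cross product with $\partial_r$ acts as $\pm1$ on the two null directions. The tangential part of \eqref{eq:eom} is therefore $\dot{\mathsf E}+(\mathsf E+w/3)K=\mu\,\mathsf E\,{\rm diag}(1,-1)$, with components
\begin{align}
\dot p&=\left(\mu-\frac a2\right)p+\frac{uw}{2}~,& \dot q&=-\left(\mu+\frac a2\right)q+\frac{vw}{2}~,\label{eq:pq}\\
\dot w&=-\left(\mu+\frac{3a}{2}\right)w+\frac32pv~,& \dot w&=\left(\mu-\frac{3a}{2}\right)w+\frac32qu~.\label{eq:w}
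\end{align}
The mixed components of \eqref{eq:eom} vanish identically, and the radial one follows because both sides are traceless. Exchanging $\theta^+$ and $\theta^-$ reverses the sign of $\mu$; our labelling agrees with \eqref{eq:J2d}, as we check below. The difference of the two equations in \eqref{eq:w} is the constraint
\be\label{eq:con2}
pv-qu=\frac43\mu w~.
\ee

The boost invariant combinations $y\equiv pv+qu$ and $z\equiv pq$ form a closed system with $a$ and $w$:
\begin{align}\label{eq:closed}
\dot a&=4-a^2-\frac w3~,& \dot y&=-\frac32ay+\left(a^2-4+\frac43(w+\mu^2)\right)w+2z~,\nonumber\\
\dot w&=-\frac32aw+\frac34y~,& \dot z&=-az+\frac12wy~.
\end{align}
Eliminating $y$ gives
\be\label{eq:second}
\ddot w+3a\dot w=3w(w-w_*)+\frac32(z-w^2)~,\qquad (\partial_r+a)(z-w^2)=-\frac43w\dot w~,
\ee
where $w_*\equiv3-\mu^2/3$. The fixed points with $w=0$ and $w=w_*$ have $a^2=4$ and $a^2=3+\mu^2/9$. With $R_2=-2a^2$, they reproduce the two AdS$_2$ branches of \cite{CM}, which are the BTZ throat and the warped throat.

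\subsection{Conserved charges}

A constant linear combination $\xi$ of $\partial_t$ and $\partial_\varphi$ has frame components $\xi^\pm=\theta^\pm(\xi)$ obeying $\dot\xi=K\xi$. Consider the symmetric bilinear form
\be\label{eq:form}
\cJ(\xi,\xi)=j_+(\xi^+)^2+2uv\,\xi^+\xi^-+j_-(\xi^-)^2~,\qquad
\begin{aligned}j_+&=(a+2\mu)u-2p~,\\ j_-&=(a-2\mu)v-2q~.\end{aligned}
\ee
The radial equations imply $(\partial_r+a)j_+=-u^2v$, $(\partial_r+a)j_-=-uv^2$ and $2(\partial_r+a)(uv)=-vj_+-uj_-$. Hence $\cJ(\xi,\xi)$ is independent of $r$. This is the conserved $sl(2,\mathbb R)$ charge of \cite{Clement} in our variables.

To compare with \eqref{eq:J2d}, boost the frame so that $\partial_\varphi$ has components $e^{-\phi}(1,-1)$ at a given radius. There $e^{-\phi}f=(u-v)/2$ and $\dot\phi=(u+v)/4-a/2$. The Kaluza-Klein formulas for the Ricci scalar, and for the Ricci tensor along the fibre, read
\be
-6=R_2-2e^{\phi}D^2e^{-\phi}+\frac12e^{-2\phi}f^2~,\qquad -2+\frac w6+\frac{p+q}{4}=-e^{\phi}D^2e^{-\phi}-\frac12e^{-2\phi}f^2~.
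\ee
Together with \eqref{eq:con} they give $R_2+3e^{-2\phi}f^2-2D^2\phi=\frac a2(u+v)-uv-p-q$, and so
\be\label{eq:JJ}
J=-\frac{\cJ(\partial_\varphi,\partial_\varphi)}{32G_3\mu}~.
\ee

\section{2D black holes: no source}\label{sec:nohair}

In this section $\mu>0$ is arbitrary. We consider a solution on an interval $r_-<r<r_+$, where either endpoint may be infinite. We call the inner end \emph{regular} if, as $r\to r_-$,
\be\label{eq:reg}
V\to0~,\qquad \dot V>0~,\qquad w\text{ and }z\text{ stay bounded}~.
\ee
By \eqref{eq:E}, the last condition says that the eigenvalues of the Ricci tensor are bounded. App.\,\ref{app:hor} shows that every smooth horizon satisfies \eqref{eq:reg}, whether or not it is extremal.

\subsection{A bound on the curvature}\label{sec:bound}

We will prove that a solution with a regular inner end is of one of three types.
\begin{enumerate}
\item[(i)] It is locally AdS$_3$.
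\item[(ii)] It is one of the AdS waves of \cite{Clement,EGJ},
\be\label{eq:wave}
ds_3^2=\dd r^2-e^{2r}\dd x^+\dd x^-+\left(c_0+c_1e^{(1\pm\mu)r}\right)(\dd x^\pm)^2~,\qquad c_1\neq0~,
\ee
with $c_1$ replaced by $c_1r$ if $\mu=1$.
\item[(iii)] There is a constant $C>0$ such that, for all $r$ beyond some radius,
\be\label{eq:bound}
\cE_{MN}\cE^{MN}\geq\frac{C}{V}~.
\ee
\end{enumerate}
The argument has two ingredients.

\paragraph{A monotonic quantity.} From \eqref{eq:closed},
\be\label{eq:mono}
\frac{\dd}{\dd r}\Big[V(3z-w^2)\Big]=2\dot Vw^2~.
\ee
Both $y$ and $\mu$ have dropped out. The bracket vanishes at a regular inner end, so
\be\label{eq:sumrule}
3Vz=Vw^2+2\int_{r_-}^r\dot Vw^2\,\dd r~.
\ee

\paragraph{Two trapping regions.} The radial equations also give
\be\label{eq:trap}
\partial_r(V^2uv)=V^2y~,\qquad \partial_r(V^{3/2}w)=\frac34V^{3/2}y~,\qquad \partial_r(Vz)=\frac12Vwy~.
\ee
Suppose that $uv$, $w$ and $z$ are all positive at some radius. Since $y^2=(pv-qu)^2+4uvz$, the function $y$ cannot vanish while they remain positive. If $y>0$, the three quantities differentiated in \eqref{eq:trap} increase outwards, so they stay positive and keep increasing all the way to $r_+$. If $y<0$, they increase inwards all the way to $r_-$. The second option is impossible for a regular inner end, where $Vz\to0$.

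\medskip
We now go through the cases. Suppose first that $a$ has a zero, and let $r_1$ be the first one. Then $\dot a(r_1)\leq0$, so $w(r_1)\geq12$ by \eqref{eq:auv} and $uv\geq12$ there by \eqref{eq:con}. Since $\dot V>0$ up to $r_1$, \eqref{eq:sumrule} gives $z(r_1)>0$. By the trapping argument, $Vz$ increases beyond $r_1$. As $\cE_{MN}\cE^{MN}\geq z/2$, this is case (iii).

Suppose next that $a>0$ everywhere and $w$ is not identically zero. The integral in \eqref{eq:sumrule} is nondecreasing and eventually positive, and we are again in case (iii).

Finally, suppose that $a>0$ and $w\equiv0$. Then $pq=0$ by \eqref{eq:sumrule}, and $pv=qu=0$ by \eqref{eq:w}. The equations \eqref{eq:pq} are now homogeneous, so each of $p$ and $q$ vanishes everywhere or nowhere. If both vanish we are in case (i). If $p\neq0$, then $v=q=0$, $a=2$ and $p\propto e^{(\mu-1)r}$. Integrating \eqref{eq:auv} and \eqref{eq:K} gives \eqref{eq:wave} with the upper sign. Likewise $q\neq0$ gives the lower sign. This completes the proof.

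\subsection{Uniqueness of BTZ}

Consider a black hole of the form \eqref{eq:ansatz} with a smooth horizon, and impose
\be\label{eq:bc}
h_{ab}=e^{2r}h^{(0)}_{ab}+o(e^{r})\qquad\text{as }r\to\infty~.
\ee
Here $h^{(0)}$ is Lorentzian with $\partial_\varphi$ spacelike, and the first two radial derivatives of the remainder are also $o(e^r)$. The Brown-Henneaux conditions, which are the UV boundary conditions of \cite{CM}, have a remainder $O(1)$. The logarithmic conditions of \cite{GJ,HMT} have a remainder $O(r)$.

From \eqref{eq:bc}, $K-1$ and $\dot K$ are $o(e^{-r})$, and hence so are $w$, $p$ and $q$. Since $V\sim e^{2r}$, we get $V\cE_{MN}\cE^{MN}\to0$, which excludes (iii). The wave with the upper sign violates \eqref{eq:bc}. The wave with the lower sign contains $\rho^{(1-\mu)/2}$, or $\log\rho$, where $\rho\propto e^{2r}$ is a smooth coordinate across the horizon (App.\,\ref{app:hor}), so it is not smooth there. Only (i) remains. The metric is then \eqref{eq:btz} with real $\kappa_L^2$ and $\kappa_R^2$, and a horizon with a spacelike circle requires both to be non-negative. We conclude:
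\begin{quote}
\emph{For every $\mu$, a stationary axisymmetric black hole of TMG with a smooth horizon and the fall-off \eqref{eq:bc} is a BTZ black hole.}
\end{quote}
Thus \eqref{eq:btzlow} describes all near-extremal black holes of the full 2D theory with these boundary conditions. In particular, for $\mu\neq3$ the second AdS$_2$ branch of \cite{CM} is never their throat. That branch has $w\neq0$, so this last statement needs only \eqref{eq:reg} and not a smooth horizon.

\section{2D black holes: finite source}\label{sec:hair}

We now construct solutions of type (iii), and show that the decay rate in \eqref{eq:bound} is attained.

\subsection{Background solution}\label{sec:back}

Up to the choice of $\partial_t$ and $\partial_\varphi$, smooth non-extremal horizons form a one-parameter family, in agreement with \cite{EGJ}. We label it by the horizon value $w_0$ of $w$. As shown in App.\,\ref{app:hor}, the solution is analytic in $w_0$, and with the horizon at $r=0$ it behaves as
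\be\label{eq:hor}
a,u,v=\frac1r+O(r)~,\qquad p,q=w_0+O(r)~,\qquad w=w_0+O(r^2)~.
\ee
A basis of Killing vectors is given by the horizon generator $k$, normalised to unit surface gravity, and a spacelike vector $n$:
\be\label{eq:kn}
k^\pm=r+O(r^3)~,\qquad n^\pm=\pm1+O(r^2)~.
\ee
For $w_0=0$ this is BTZ, with $a=2\coth2r$, $u=v=2/\sinh2r$ and $k^\pm=\sinh r$.

Evaluating \eqref{eq:form} as $r\to0$ gives two numbers that do not depend on $w_0$,
\be\label{eq:Jk}
\cJ(k,k)=4~,\qquad \cJ(k,n)=4\mu~.
\ee
Write $\partial_\varphi=\Phi\,n+\vartheta\,k$ with $\Phi>0$. At the horizon $e^{-\phi}=\Phi$, and $e^{-3\phi}f=\frac12[u(\partial_\varphi^+)^2-v(\partial_\varphi^-)^2]=2\Phi\vartheta$. The entropy \eqref{eq:S2d} becomes
\be\label{eq:SJ}
S=\frac{\pi}{2G_3}\left(\Phi+\frac\vartheta\mu\right)=\frac{\pi\,\cJ(k,\partial_\varphi)}{8G_3\mu}~.
\ee

For $0<\mu<3$ we claim that the solution exists for all $r>0$, and that
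\be\label{eq:sink}
(a,w,y,z)\to(2,0,0,0)\qquad\text{as }r\to\infty~,
\ee
both when $|w_0|$ is small and on the whole interval $0<w_0<w_*$.

\paragraph{Small hair.} The linearisation of \eqref{eq:closed} at $(2,0,0,0)$ has eigenvalues $-4$, $-2$ and $-3\pm\mu$, which are all negative. The basin of attraction is therefore open. It contains BTZ, and so it contains the solutions with small $|w_0|$. Given $a$ and $w$, the equations for $u,v,p,q$ and $\theta^\pm$ are linear, so these also exist for all $r$.

\paragraph{Finite hair.} Let $0<w_0<w_*$. Near the horizon $u,v,w,y,z$ are positive, and they stay positive by \eqref{eq:trap}. From \eqref{eq:second}, $4\ddot w(0)=3w_0(w_0-w_*)<0$, so $w$ starts to decrease. As long as it decreases we have $w<3$, and hence $a>\sqrt3$. The combination $N\equiv(\mu+\frac32a)u-p$ is positive near the horizon, and stays positive because
\be
\partial_r(V^2N)=V^2u\,(6+\mu a-w)>0~.
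\ee
Suppose $\dot w$ has a first zero. There \eqref{eq:w} gives $pv=(a+\frac23\mu)w$ and $qu=(a-\frac23\mu)w$. The first relation implies $3uv-2w=3vN/(\mu+\frac32a)>0$. Their product, with \eqref{eq:con}, implies $uv(z-w^2)=\frac43w^2(w_*-w)$. Then \eqref{eq:second} gives
\be
\ddot w=w\,(w-w_*)\,\frac{3uv-2w}{uv}<0~,
\ee
which is impossible if $\dot w$ reaches zero from below. So $w$ decreases to a limit $w_\infty\geq0$, the solution exists for all $r$, and $a$ tends to a positive limit $a_\infty$. Since $\dot w$ is integrable, the second equation in \eqref{eq:second} gives $z-w^2\to0$. The first then gives $\dot w\to w_\infty(w_\infty-w_*)/a_\infty$. This must vanish, so $w_\infty=0$ and \eqref{eq:sink} follows.

\subsection{Source and response}\label{sec:source}

From now on we take
\be\label{eq:range}
0<\mu<2~,\qquad\mu\neq1~,
\ee
which keeps the expansion near the boundary short and free of logarithms. Fix $\sigma$ with $1<\sigma<\min(1+\mu,3-\mu)$. In App.\,\ref{app:inf} we show that \eqref{eq:sink} implies
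\begin{align}\label{eq:asym}
u&=2(1-\mu)\,\zeta\,e^{(\mu-1)r}+O(e^{(\mu-1-\sigma)r})~,\nonumber\\
v&=v_1e^{-2r}+2(1+\mu)\,\chi\,e^{-(\mu+1)r}+o(e^{-(\mu+1)r})~,\nonumber\\
e^{-r}\theta^+&=\dd x^++O(e^{-\sigma r})~,\nonumber\\
e^{-r}\theta^-&=\dd x^--\zeta\,e^{(\mu-1)r}\dd x^++O(e^{-\sigma r})+O(e^{(\mu-1-\sigma)r})~,
\end{align}
with constants $\zeta,\chi,v_1$. The expansions of $p$ and $q$ follow by applying $\partial_r+2$ to the first two lines. The last two lines define the boundary coordinates $x^\pm$, and the metric is
\be\label{eq:asymmetric}
ds^2_3=\dd r^2-e^{2r}\dd x^+\dd x^-+\zeta\,e^{(1+\mu)r}(\dd x^+)^2+\ldots~.
\ee
Thus $\zeta$ is the source for the operator dual to the massive graviton \cite{STR,GSTR}, and $\chi$ is the response. For $\mu<1$ the spacetime is asymptotically AdS$_3$. For $\mu>1$ it is asymptotic to a Schr\"odinger spacetime.

From \eqref{eq:E}, and since $w=O(e^{-\sigma r})$,
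\be
\lim_{r\to\infty}e^{2r}\,\cE_{MN}\cE^{MN}=2(1-\mu^2)^2\,\zeta\chi~.
\ee
For $w_0\neq0$ the bound \eqref{eq:bound} forces $\zeta\chi>0$, so the source is necessarily on. The limit is finite, so the rate $1/V$ in \eqref{eq:bound} is optimal. Taking $\mu$ small also shows that no larger exponent in the remainder of \eqref{eq:bc} gives uniqueness for all $\mu$.

Shifting $r$ and boosting the frame rescales $x^+$ and $x^-$ independently. When $\dd x^\pm(k)>0$, as is the case near $w_0=0$, we can use this to set
\be
k=\frac{1}{\kappa_L}\partial_++\frac{1}{\kappa_R}\partial_-
\ee
for any $\kappa_L,\kappa_R>0$. We then put $x^\pm=t\pm\varphi$ and identify $\varphi\sim\varphi+2\pi$. This gives a family of black holes labelled by $(w_0,\kappa_L,\kappa_R)$. Their temperature is $1/(2\pi\,\dd t(k))$, which has the same form as in \eqref{eq:btzthermo}.

We use hats for the normalisation $\kappa_L=\kappa_R=1$, so that $\hat x^+=\kappa_Lx^+$, $\hat x^-=\kappa_Rx^-$ and $e^{2\hat r}=e^{2r}/\kappa_L\kappa_R$. In this normalisation the source and response depend only on $w_0$, and we call them $\epsilon$ and $b$. From \eqref{eq:asymmetric},
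\be\label{eq:eps}
\epsilon(w_0)=\zeta\,\kappa_L^{(\mu-3)/2}\,\kappa_R^{(\mu+1)/2}~.
\ee

Both functions can be computed to first order in $w_0$. At this order \eqref{eq:second} is $\ddot w+6\coth(2r)\,\dot w=(\mu^2-9)w$, with $r$ measured from the horizon. The regular solution is a Legendre function,
\be
w=2w_0\,\frac{P^{-1}_{(\mu-1)/2}(\cosh2r)}{\sinh2r}=\frac{4w_0}{\sqrt\pi}\sum_\pm\frac{\Gamma(\pm\frac\mu2)}{\Gamma(\frac{3\pm\mu}{2})}\,e^{(\pm\mu-3)r}\left(1+O(e^{-4r})\right)~.
\ee
On the BTZ background $e^r=2e^{\hat r}$ and $u,v\simeq e^{-2\hat r}$. Let $W_\pm$ be the coefficient of $e^{(\pm\mu-3)\hat r}$ in $w$. Then \eqref{eq:w} and \eqref{eq:asym} give $3(1-\mu^2)\epsilon=2\mu W_+$ and $3(1-\mu^2)b=-2\mu W_-$. Hence
\be\label{eq:epsw}
\epsilon=\frac{2^{1+\mu}\,\Gamma(1+\frac\mu2)}{3\sqrt\pi\,(1-\mu^2)\,\Gamma(\frac{3+\mu}{2})}\,w_0+O(w_0^2)~.
\ee
We can therefore use $\epsilon$ in place of $w_0$ near BTZ, and\footnote{The sum rule \eqref{eq:sumrule} gives a check. With $V=\sinh2r$ it reads $24(1-\mu^2)^2g_\mu\epsilon^2=2\int_0^\infty\dot Vw^2\dd r$ at order $w_0^2$. As $\mu\to1$ we have $w=w_0/\cosh^2r$, and both sides tend to $16w_0^2/3$.}
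\be\label{eq:g}
b=g_\mu\,\epsilon+O(\epsilon^2)~,\qquad g_\mu\equiv4^{-\mu}\,\frac{\Gamma(1-\frac\mu2)\,\Gamma(\frac{3+\mu}{2})}{\Gamma(1+\frac\mu2)\,\Gamma(\frac{3-\mu}{2})}>0~.
\ee

\section{Schwarzian coupling}\label{sec:schw}

It remains to express the entropy in terms of boundary data. Although the metric is not known in closed form, this can be done exactly with one more conservation law, in the spirit of Wald's derivation of the first law \cite{Wald}.

\subsection{Interpolation between horizon and boundary}

Let $\delta$ be a variation within a family of solutions. For two Killing vectors $\xi_1$ and $\xi_2$, let $\delta\xi_i$ denote the variation of their frame components, and set $\omega=\xi_1^+\xi_2^--\xi_1^-\xi_2^+$. We claim that
\be\label{eq:C}
\cC=\omega\,(4\mu\,\delta a+u\,\delta v-v\,\delta u)+2\cJ(\xi_1,\delta\xi_2)-2\cJ(\xi_2,\delta\xi_1)
\ee
is independent of $r$. Indeed $\dot\omega=a\omega$, and varying \eqref{eq:auv}, \eqref{eq:con} and \eqref{eq:con2} gives
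\begin{align}
(\partial_r+a)\,\delta a&=-\frac12\delta(uv)+\frac13\delta w~,\nonumber\\
(\partial_r+a)(u\,\delta v-v\,\delta u)&=(2p-au)\,\delta v-(2q-av)\,\delta u-\frac43\mu\,\delta w~.
\end{align}
The first term of \eqref{eq:C} thus has derivative $-\omega(j_+\delta v-j_-\delta u)$. For any matrix $M$,
\be\label{eq:M}
\cJ(\xi_1,M\xi_2)-\cJ(\xi_2,M\xi_1)=\omega\left[j_+M_{12}-j_-M_{21}+uv\,(M_{22}-M_{11})\right]~.
\ee
Since $\delta\dot\xi=K\delta\xi+\delta K\,\xi$, the derivative of the remaining terms is twice \eqref{eq:M} with $M=\delta K$, and the two contributions cancel.

By \eqref{eq:M} and \eqref{eq:con2}, $\cC$ vanishes when $\delta=\partial_r$. It also vanishes for a boost, which has $\delta\xi^\pm=\pm\xi^\pm$, $\delta v=2v$ and $\delta u=-2u$. We may therefore use different origins of $r$ and different frames when we evaluate it at the two ends.

Take $\delta=\dd/\dd w_0$, with $\xi_1=k=\hat\partial_++\hat\partial_-$ and $\xi_2=\hat\partial_-$. At the horizon write $\xi_2=\alpha\,n+\beta\,k$. By \eqref{eq:hor} and \eqref{eq:kn}, everything in \eqref{eq:C} is $O(r)$ except $2\cJ(k,\delta\alpha\,n+\delta\beta\,k)$. The numbers \eqref{eq:Jk} do not vary, so
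\be\label{eq:Chor}
\cC=2\,\delta\big[\cJ(k,\hat\partial_-)\big]~.
\ee

Near the boundary we use \eqref{eq:asym} in the hatted normalisation, where $\omega=e^{2r}(1+O(e^{-\sigma r}))$. Each term of $\cC$ is a multiple of $e^{(\mu-1)r}$, plus a constant, plus $o(1)$. As $\cC$ is constant, we only need the constant parts. That of $e^{2r}uv$ is $s\equiv4(1-\mu^2)\epsilon b$. By \eqref{eq:con2} that of $e^{2r}w$ is $3s/2$, and by \eqref{eq:con} that of $e^{2r}(a-2)$ is $-s/4$. The last two terms of \eqref{eq:C} have no constant part (App.\,\ref{app:inf}). Therefore
\be\label{eq:Cinf}
\cC=-\mu\,\delta s+4(1-\mu^2)(\epsilon\,\delta b-b\,\delta\epsilon)=4(1-\mu^2)\left[(1-\mu)\,\epsilon\,\delta b-(1+\mu)\,b\,\delta\epsilon\right]~.
\ee
The same appendix shows that $\cJ(\hat\partial_+,\hat\partial_-)=s$.

\subsection{Entropy of hairy black holes}

Define two functions of $w_0$,
\be
\hat c_L=\frac{3}{4G_3\mu}\,\cJ(k,\hat\partial_+)~,\qquad \hat c_R=-\frac{3}{4G_3\mu}\,\cJ(k,\hat\partial_-)~.
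\ee
For BTZ they equal $c_L$ and $c_R$. In general, $\cJ(k,k)=4$ implies $\hat c_L-\hat c_R=3/(G_3\mu)=c_L-c_R$. Smoothness of the horizon thus protects the gravitational anomaly, and $\hat c_{L,R}=c_{L,R}+\Delta c$ with a common shift. Equating \eqref{eq:Chor} and \eqref{eq:Cinf} determines it:
\be\label{eq:dc}
\Delta c=(1-\mu)\,c_L\int\left[(1+\mu)\,b\,\dd\epsilon-(1-\mu)\,\epsilon\,\dd b\right]~,
\ee
where the integral runs along the family, starting at BTZ. Substituting $\partial_\varphi=\kappa_L\hat\partial_+-\kappa_R\hat\partial_-$ in \eqref{eq:SJ} and \eqref{eq:JJ}, we arrive at
\begin{align}\label{eq:main}
S&=\frac\pi6\Big[(c_L+\Delta c)\,\kappa_L+(c_R+\Delta c)\,\kappa_R\Big]~,\nonumber\\
J&=\frac1{24}\Big[(c_R+\Delta c)\,\kappa_R^2-(c_L+\Delta c)\,\kappa_L^2+2(1-\mu)\,c_L\,\epsilon b\,(\kappa_L+\kappa_R)^2\Big]~.
\end{align}
These formulas are exact in the source. They hold on any interval of $w_0$ around zero on which \eqref{eq:sink} holds and $\dd x^\pm(k)>0$. The only information they need from the nonlinear solution is the response curve $b(\epsilon)$.

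As a check, both follow from a single thermodynamic potential,
\be
\log Z=\frac{\pi}{12}\Big[(c_L+\mathcal W)\,\kappa_L+(c_R+\mathcal W)\,\kappa_R\Big]~,\qquad\mathcal W=2(1-\mu)\,c_L\int b\,\dd\epsilon~,
\ee
through $S=(1+\kappa_L\partial_{\kappa_L}+\kappa_R\partial_{\kappa_R})\log Z$ and $2\pi J=(\kappa_R^2\partial_{\kappa_R}-\kappa_L^2\partial_{\kappa_L})\log Z$ at fixed $\zeta$.

\subsection{Thermodynamics near extremality}\label{sec:low}

We now lower the temperature at fixed $J$ and fixed $\zeta>0$. For this sign of the source, $\partial_\varphi$ is spacelike throughout the exterior in both regimes below (App.\,\ref{app:inf}). From \eqref{eq:g} and \eqref{eq:dc},
\be
\Delta c=\mu\,B\,\epsilon^2+O(\epsilon^3)~,\qquad 2(1-\mu)\,c_L\,\epsilon b=2B\,\epsilon^2+O(\epsilon^3)~,\qquad B\equiv(1-\mu)\,g_\mu\,c_L~.
\ee

\paragraph{Right throat.} Here $\kappa_R=\pi T+O(T^2)$ and $J=-c_L\kappa_0^2/24$. By \eqref{eq:eps}, $\epsilon=O(T^{(1+\mu)/2})$. For any $\zeta$, however large, $\epsilon$ is therefore small at low enough temperature, and the black hole exists. Solving the second line of \eqref{eq:main} shifts $\kappa_L$ from its BTZ value by $(2-\mu)B\kappa_0\epsilon^2/2c_L$ at leading order. The first line then gives $S-S_{\rm BTZ}\simeq\frac{\pi}{12}(2+\mu)B\kappa_0\epsilon^2$, that is,
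\be\label{eq:right}
S=S_{\rm BTZ}(T,J)+\frac{\pi}{12}(2+\mu)(1-\mu)\,g_\mu\,c_L\,\zeta^2\,\kappa_0^{\mu-2}\,(\pi T)^{1+\mu}\,\big[1+O(\epsilon)+O(T)\big]~.
\ee
The correction is $o(T)$. The extremal entropy and the slope $\pi^2c_R/6$ are exactly independent of $\zeta$, so the Schwarzian coupling is not renormalised.

\paragraph{Left throat.} Now $\kappa_L=\pi T+O(T^2)$ and $J=c_R\kappa_0^2/24$, and $\epsilon\simeq\zeta\kappa_0^{(\mu+1)/2}(\pi T)^{(\mu-3)/2}$ grows as the black hole cools. While $\epsilon\ll1$, the shift of $\kappa_R$ is $-(2+\mu)B\kappa_0\epsilon^2/2c_R$, and
\be\label{eq:left}
S=S_{\rm BTZ}(T,J)-\frac{\pi}{12}(2-\mu)(1-\mu)\,g_\mu\,c_L\,\zeta^2\,\kappa_0^{\mu+2}\,(\pi T)^{\mu-3}\,\big[1+O(\epsilon)+O(T)\big]~.
\ee
At fixed $\kappa_0$, the new term is under control and larger in magnitude than $\pi^2c_LT/6$ in the window
\be
\zeta^{2/(3-\mu)}\ll T\ll\zeta^{2/(4-\mu)}~,
\ee
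which is non-empty for every sufficiently small $\zeta$. At the lower edge of the window the correction is no longer suppressed by any power of $\zeta$ or $T$. We have not determined the endpoint of this branch as $T\to0$.

\medskip
Both corrections scale as $T^{2h-2}$, where $h=(\mu+3)/2$ and $h=(\mu-1)/2$ are the two conformal weights of the massive graviton \cite{LSS}. This is the scaling expected when a nCFT$_1$ is deformed by an operator of dimension $h$, which dominates over the Schwarzian for $h<3/2$ \cite{MSY}. In the locally AdS$_3$ truncation, the two throats differ only by the exchange of $c_L$ and $c_R$. The massive graviton distinguishes them further: in the range \eqref{eq:range}, only the throat with the smaller central charge keeps its Schwarzian behaviour when the source is turned on.

\appendix

\section{Analysis near the horizon}\label{app:hor}

\paragraph{Smooth horizons are regular.} By a smooth horizon we mean a null orbit of the two Killing vectors, across which the metric extends smoothly and on which they remain linearly independent. The eigenvalues of the Ricci tensor are bounded there, and $V\to0$. It remains to show $\dot V>0$.

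Up to a sign, the one-form $\dd\rho=V\dd r$ is the contraction of the volume form with the two Killing vectors. It is smooth and nonzero at the horizon, which we place at $\rho=0$. Hence $h_{ab}$ is a smooth function of $\rho$. With a prime for $\partial_\rho$, we have $h'=2hK/V$, and \eqref{eq:auv} and \eqref{eq:con} give
\be
(V^2)'=2\dot V~,\qquad (V^2)''=8-\frac23w~,\qquad-\det h'=4-\frac43w~.
\ee
If $(V^2)'\neq0$ at $\rho=0$, the horizon is non-extremal and $\dot V>0$ outside it. Otherwise, choose a basis with $h(0)={\rm diag}(0,1)$. Then $h_{11}'(0)=0$, so $-\det h'(0)=h_{12}'(0)^2\geq0$. It follows that $w\leq3$ and $(V^2)''\geq6$ at the horizon, and again $\dot V>0$ just outside.

\paragraph{Non-extremal horizons.} Write $a=1/r+r\tilde a$, $u=1/r+r\tilde u$ and $v=1/r+r\tilde v$. Eqs.~\eqref{eq:auv}, \eqref{eq:pq} and the average of \eqref{eq:w} become
\begin{align}
r\partial_r\tilde a&=4-3\tilde a-\tfrac13w+\ldots~,& r\partial_r\tilde u&=p-\tilde a-2\tilde u+\ldots~,& r\partial_r\tilde v&=q-\tilde a-2\tilde v+\ldots~,\nonumber\\
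r\dot p&=\tfrac12(w-p)+\ldots~,& r\dot q&=\tfrac12(w-q)+\ldots~,& r\dot w&=\tfrac34(p+q-2w)+\ldots~,
\end{align}
where the omitted terms are polynomial and carry a factor of $r$. The right-hand sides vanish at $r=0$ on a line of initial values with $p=q=w=w_0$. The deviation $Y$ from these values obeys $r\dot Y=\mathsf LY+rP(r,Y)$, where $\mathsf L$ has eigenvalues $0,-\frac12,-2,-2,-2,-3$. The matrix $\tau^{-\mathsf L}$ is bounded for $0<\tau\leq1$, so the condition $Y(0)=0$ turns the equation into
\be
Y(r)=r\int_0^1\tau^{-\mathsf L}\,P\big(r\tau,Y(r\tau)\big)\,\dd\tau~.
\ee
This is a contraction for small $|r|$. It has a unique solution, which is analytic in $r$ and $w_0$.

To check the constraints, let $C_1$ and $C_2$ be the differences between the two sides of \eqref{eq:con} and \eqref{eq:con2}. The evolution equations give $\dot C_1=-2aC_1$ and $\dot C_2=-\frac32aC_2$. Both are bounded at $r=0$, so both vanish.

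The system is invariant under $(a,u,v,p,q,w)(r)\to(-a,-v,-u,q,p,w)(-r)$, and by uniqueness so is the solution. The equation $\dot\xi=K\xi$ has the solutions \eqref{eq:kn}, which satisfy $\xi^\pm(r)=-\xi^\mp(-r)$. Therefore $h_{ab}$ is even in $r$, with
\be
h(k,k)=-r^2+O(r^4)~,\qquad h(k,n)=O(r^4)~,\qquad h(n,n)=1+O(r^2)~.
\ee
This is smooth in Kruskal coordinates. Conversely, at a smooth non-extremal horizon $\rho$ is a smooth function of $r^2$, so $h_{ab}$ takes this form in a suitable basis. Then $Y$ is continuous at $r=0$, and the solution belongs to our family.

\section{Estimates near the boundary}\label{app:inf}

\paragraph{Expansions.} The eigenvalues found in Sec.\,\ref{sec:back} show that $a-2$ and $w$ are $O(e^{-\sigma r})$. This bound is uniform in a complex neighbourhood of $w_0$, and so are those that follow. By Cauchy's estimate, all the expansions may be differentiated with respect to $w_0$.

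Consider a system $\dot X=(\mathsf L+O(e^{-\sigma r}))X$, where $\mathsf L$ is a constant $2\times2$ matrix with eigenvalues $\lambda_1>\lambda_2$ and $\lambda_1-\lambda_2\neq\sigma$. Gr\"onwall's inequality gives $X=O(e^{\lambda_1r})$. Variation of constants then gives
\be
X=X_1e^{\lambda_1r}+X_2e^{\lambda_2r}+O(e^{(\lambda_1-\sigma)r})~,\qquad \mathsf LX_i=\lambda_iX_i~.
\ee
We apply this three times.
\begin{itemize}
\item For $(u,p)$ the eigenvalues are $\mu-1$ and $-2$. Their gap exceeds $\sigma$, which gives the first line of \eqref{eq:asym}.
\item For $(v,q)$ they are $-2$ and $-1-\mu$. Their gap is less than $\sigma$, which gives the second line.
\item For $(e^{-r}\theta^+,e^{-\mu r}\theta^-)$ they are $0$ and $1-\mu$, with eigenvectors $(1,-\zeta)$ and $(0,1)$. This gives the last two lines. For $\mu<1$, the stated error in $\theta^+$ follows on inserting the result once more in \eqref{eq:K}.
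\end{itemize}

Let $\Theta$ be the matrix of $e^{-r}\theta^\pm$ in the basis $\dd x^\pm$. Since $\dot V/V=2+O(e^{-\sigma r})$, the forms $\dd x^\pm$ are independent and $\det\Theta=1+O(e^{-\sigma r})$. Using $\sigma>\mu-1$, we find from \eqref{eq:asym}
\be
\Theta^{-1}=\begin{pmatrix}1+o(1)&O(e^{-\sigma r})\\ \zeta e^{(\mu-1)r}+o(1)&1+O(e^{-\sigma r})\end{pmatrix}~,\qquad\Theta^{-1}\delta\Theta=-\delta\zeta\,e^{(\mu-1)r}\begin{pmatrix}0&0\\1&0\end{pmatrix}+o(1)~.
\ee
For vectors with fixed coordinate components, $\cJ(\xi_1,\delta\xi_2)=\cJ_{ab}\,\xi_1^a\,(\Theta^{-1}\delta\Theta\,\xi_2)^b$, where $\cJ_{ab}=\cJ(\partial_a,\partial_b)$ is independent of $r$. This has no constant part, as used in \eqref{eq:Cinf}. By \eqref{eq:form}, $e^{2r}uv$ is the contraction of $\cJ_{ab}$ with the two columns of $\Theta^{-1}$, so
\be
e^{2r}uv=\cJ_{+-}+\zeta\,\cJ_{--}\,e^{(\mu-1)r}+o(1)~.
\ee
Comparing with \eqref{eq:asym} gives $\cJ_{+-}=4(1-\mu^2)\zeta\chi$.

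\paragraph{The circle is spacelike.} Let $\epsilon>0$ be small. For $\mu<1$, \eqref{eq:epsw} gives $w_0>0$, so $u,v>0$ everywhere. Since
\be
(\partial_r-a)(\xi^+\xi^-)=\frac12\left[u(\xi^+)^2+v(\xi^-)^2\right]>0~,
\ee
a Killing vector that is causal at one radius is timelike at all larger radii. As $\partial_\varphi$ is spacelike near the boundary, it is spacelike everywhere.

For $\mu>1$ we work in the hatted normalisation. Uniformly in the exterior,
\be
\Theta^+{}_+=1+O(\epsilon)~,\qquad\Theta^-{}_-=1+O(\epsilon)~,\qquad\Theta^-{}_+=-\tfrac14e^{-2r}-\epsilon\,e^{(\mu-1)r}+O(\epsilon)~,
\ee
and $Vv$ equals its positive BTZ value up to $O(\epsilon)$. By \eqref{eq:K}, $V^{-1/2}\theta^+(\hat\partial_-)$ is increasing. It tends to zero, so it is negative. For $\partial_\varphi=\kappa_L\hat\partial_+-\kappa_R\hat\partial_-$ we obtain
\be
\theta^+(\partial_\varphi)>0~,\qquad e^{-r}\theta^-(\partial_\varphi)\leq-\kappa_R+O(\epsilon)(\kappa_L+\kappa_R)~.
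\ee
Thus $\partial_\varphi$ is spacelike when $\epsilon(\kappa_L+\kappa_R)\ll\kappa_R$. This holds in the left throat for $\epsilon\ll1$. It also holds in the right throat, where $\epsilon/\kappa_R=O(T^{(\mu-1)/2})$.

\end{document}
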